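\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{KSthm}{Theorem (Kodaira--Spencer)}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pp}{\sqrt{-1}\,\partial\bar{\partial}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Form--type equations for Chern forms]{Form--type equations for Chern forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which representatives of the Chern classes of a holomorphic vector bundle are the Chern forms of a hermitian metric. Suppose that the rank exceeds an explicit bound depending only on the dimension $n$ of the compact base. We prove that all Chern forms can be prescribed at once, for all such bundles, if and only if the base admits a pluriclosed metric. The Chern forms other than the second can be prescribed on any base. The bound has to grow exponentially with $n$, but for the first and the top Chern form, rank $2n+1$ suffices. The proof reduces the problem to an equation of form type, in the sense of Fu, Wang and Wu.
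\end{abstract}
\maketitle

\section{Setting and Equations} \label{se:Setting}

Let $X$ be a compact connected complex manifold of dimension $n \ge 2$, and let $E$ be a holomorphic vector bundle of rank $r$ over $X$. For a hermitian metric $h$ on $E$, let $F_h$ be the curvature of the Chern connection, and put $\Theta_h = \ii F_h$. The Chern forms of $h$ are given by
\[
   \det\Big(I + \frac{\Theta_h}{2\pi}\Big) = 1 + \sum_{k \ge 1} c_k(E,h).
\]
Bott and Chern \cite{BC} showed that a change of $h$ alters $c_k(E,h)$ by a $\p\pb$--exact form. We regard the Bott--Chern class $c_k(E)$ as the set
\[
   c_k(E) = \big\{ c_k(E,h) + \pp \varphi ;\ \textup{$\varphi$ is a smooth real $(k-1,k-1)$--form} \big\}.
\]
Every element of $c_1(E)$ is a first Chern form, as one sees by a conformal change of $h$. The same statement for K\"ahler metrics on the tangent bundle is the Calabi conjecture, proved by Yau \cite{Yau}. This leads to the following question in higher degrees. Given $\eta_k \in c_k(E)$, is there a hermitian metric $h$ such that
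\begin{equation} \label{eq:main}
   c_k(E,h) = \eta_k \ ?
\end{equation}
One may ask this for a single $k$, or for all $1 \le k \le n$ together.

The question was put forward by Pingali \cite{Pin1, Pin2}. He treated the top degree by conformal changes of the metric, which lead to equations of Monge--Amp\`ere type and call for positivity assumptions. In this way he obtained metrics with positive Chern forms on semistable ample bundles over surfaces. Pingali and Takhtajan \cite{PT} proved that every real $\p\pb$--exact form of type $(k,k)$ is a difference of Chern character forms of trivial hermitian bundles. There neither the bundles nor their metrics are given in advance. For unitary connections that need not be compatible with a holomorphic structure, there is an $h$-principle in large rank, due to Datta \cite{Dat}. We know of no earlier theorem that solves \eqref{eq:main}, in any degree $k \ge 2$, for a general bundle and an arbitrary $\eta_k$.

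Our approach comes from the form-type Calabi--Yau equation of Fu, Wang and Wu \cite{FWW}. They take as unknown the form $\omega^{n-1}$, instead of a potential function, and recover the metric $\omega$ as an $(n-1)$th root. The differential constraint on $\omega$ then becomes linear, the problem becomes underdetermined, and openness follows once the linearization is shown to be onto. We shall see that \eqref{eq:main} has the same structure near the boundary of the space of metrics on $E$.

Split $E = S \oplus Q$ as a smooth bundle, where $S$ is trivial of rank $s$ and is as far as possible from being a holomorphic subbundle. Consider the metrics
\[
   h_t = t^{-1} h_S \oplus h_Q, \qquad t > 0.
\]
Let $\beta$ be the component of $\pb$ that maps $S$ to $Q$, and let $G = \ii \beta^* \wedge \beta$. This is an $s \times s$ matrix of $(1,1)$--forms, which depends on $h_S$ and $h_Q$ but not on their derivatives. For $k \ge 2$, we have
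\begin{equation} \label{eq:lead}
   \tr \Theta_{h_t}^k = (-1)^{k-1} \frac{k}{k-1}\, t^{k-1} \pp \big( \tr G^{k-1} \big) + O(t^{k-2})
\end{equation}
as $t \to \infty$. Hence \eqref{eq:main} degenerates, whatever $\eta_k$ is, to
\begin{equation} \label{eq:limit}
   \pp \big( \tr G^{k-1} \big) = 0.
\end{equation}
If $s = 1$ and $k = n$, then $G$ is a hermitian metric on $X$, and \eqref{eq:limit} is a linear equation for the form $G^{n-1}$, as in \cite{FWW}. In general we take all the forms $\tr G^{k-1}$ as unknowns, and we construct a matrix-valued root that recovers $G$ from them.

Recall that a hermitian metric $\omega$ on $X$ is \emph{pluriclosed} if $\p\pb\omega = 0$. K\"ahler metrics are pluriclosed, and every compact complex surface has a pluriclosed metric \cite{Gau}. Put
\[
   r_0(n) = n(n+1)(2n+1)\binom{2n}{n}.
\]
Our main result answers the question for all bundles of rank at least $r_0(n)$.

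\begin{theo} \label{th:all}
Let $E$ be a holomorphic vector bundle of rank $r \ge r_0(n)$ over $X$, and let $\eta_k \in c_k(E)$ for $1 \le k \le n$.
\begin{enumerate}
\item \label{it:any} There is a hermitian metric $h$ on $E$ such that $c_k(E,h) = \eta_k$ for all $k \ne 2$.
\item \label{it:skt} If $X$ admits a pluriclosed metric, then there is a hermitian metric $h$ on $E$ such that $c_k(E,h) = \eta_k$ for all $k$.
\item \label{it:no} If $X$ admits no pluriclosed metric, and $\omega$ is any hermitian metric on $X$, then no metric on a trivial bundle over $X$ has $c_1 = 0$ and $c_2 = -\pp\omega$.
\end{enumerate}
\end{theo}

No positivity or stability of $E$ is assumed. For instance, on a K\"ahler manifold, every bundle of rank at least $r_0(n)$ with vanishing Chern classes has a metric whose Chern forms all vanish identically.

In the top degree a much smaller rank is enough. Let $P(\Theta)$ be a real polynomial in $\tr\Theta, \ldots, \tr\Theta^k$ that is homogeneous of degree $k$ in $\Theta$. We call $P$ \emph{nondegenerate} if the coefficient of $\tr \Theta^k$ is not zero. By Newton's identities, the Chern forms, the Segre forms and the Chern character forms are given by nondegenerate polynomials. We define the class $P(E)$ in the same way as $c_k(E)$.

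\begin{theo} \label{th:top}
Let $E$ be a holomorphic vector bundle of rank $r \ge 2n+1$ over $X$, and let $P$ be nondegenerate of degree $n$. Let $\eta_1 \in c_1(E)$, and let $\eta$ be a smooth real $(n,n)$--form with
\begin{equation} \label{eq:compat}
   \int_X \eta = \int_X P(E).
\end{equation}
Then there is a hermitian metric $h$ on $E$ such that
\[
   c_1(E,h) = \eta_1 \qquad \textup{and} \qquad P(\Theta_h) = \eta.
\]
\end{theo}

Thus, on any compact complex surface, both Chern forms of a bundle of rank at least five can be prescribed. In small rank the answer to the simultaneous problem is negative, and the bound in Theorem~\ref{th:all} has to be exponential in $n$.

\begin{theo} \label{th:rank}
Let $E$ be a holomorphic vector bundle over $X$ whose rank satisfies
\[
   r^2 < \binom{2n-2}{n-1}.
\]
Then there are forms $\eta_k \in c_k(E)$, $1 \le k \le n$, that are not the Chern forms of any one hermitian metric on $E$. This applies to the tangent bundle whenever $n \ge 4$.
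\end{theo}

We do not decide the simultaneous problem for the ranks between this bound and $r_0(n)$. Nor do we decide whether the top Chern form alone can be prescribed when $n \le r \le 2n$, a range that includes the tangent bundle.

Some ingredients of the proof have precedents. Rescaling a metric along a holomorphic subbundle goes back to \cite{BC}. For special bundles, terms like the leading one in \eqref{eq:lead} occur in \cite{PT} and in the work of Fu and Yau \cite{FY}. Our genericity condition on $S$ plays the role of the free maps of Nash \cite{Nash}, and, like G\"unther \cite{Gun}, we avoid a loss of derivatives by inverting an elliptic operator.

In Section~\ref{se:exist} we first prove the two negative results, Theorem~\ref{th:all}~\eqref{it:no} and Theorem~\ref{th:rank}. We then construct the roots, and deduce the existence statements from an openness result, Lemma~\ref{le:open}. That lemma is proved in Section~\ref{se:open}.

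\section{Obstructions and Existence} \label{se:exist}

We often omit the wedge sign between forms of even degree. Let $h_u$ be a smooth path of metrics on $E$, with curvature $\Theta_u$ and Chern connection $\p_u + \pb$, and let $w = h_u^{-1}\, dh_u/du$. We shall use the formulas of Bott and Chern \cite{BC},
\begin{equation} \label{eq:BC}
   \frac{d}{du}\Theta_u = \ii\, \pb \p_u w, \qquad
   \frac{d}{du} \tr \Theta_u^k = -k \pp \tr\big( w\, \Theta_u^{k-1} \big).
\end{equation}

\subsection{Obstructions}

The following is the computation behind the convexity of Donaldson's functional \cite{Don}.

\begin{prop} \label{pr:sign}
For every hermitian metric $h$ on a trivial bundle over $X$, there is a smooth $(1,1)$--form $\chi \ge 0$ such that
\[
   \tr \Theta_h^2 = -\pp \chi.
\]
\end{prop}
\begin{proof}
Let $h_0$ be a constant metric. Write $h = h_0(e^{w}\cdot,\cdot)$ with $w$ self-adjoint, and put $h_u = h_0(e^{uw}\cdot,\cdot)$. By \eqref{eq:BC},
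\[
   \frac{d}{du}\tr(w\,\Theta_u) = \ii\, \pb \tr(w\, \p_u w) + \chi_u, \qquad \chi_u = \ii \tr\big(\p_u w \wedge \pb w\big).
\]
Since $w$ is self-adjoint for $h_u$, the form $\p_u w$ is the adjoint of $\pb w$, so $\chi_u \ge 0$. As $\Theta_0 = 0$, the second formula in \eqref{eq:BC} gives the result with
\[
   \chi = 2\int_0^1 (1-u)\chi_u \, du. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all} \eqref{it:no}]
Suppose that $h$ has $c_1 = 0$ and $c_2 = -\pp\omega$. By Proposition~\ref{pr:sign},
\[
   -\pp\omega = -\frac{1}{8\pi^2}\tr\Theta_h^2 = \frac{1}{8\pi^2}\pp\chi.
\]
Then $\omega + \chi/8\pi^2$ is a pluriclosed metric, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Fix holomorphic coordinates centered at a point $x$. For a real $(k,k)$--form $\eta$, let $\eta'$ be the coefficient of $\ii\, dz_1 \wedge d\bar z_1$ in $\eta$. It is a real $(k-1,k-1)$--form that involves neither $dz_1$ nor $d\bar z_1$. The collection $(\eta_1', \ldots, \eta_n')$ thus consists of
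\[
   d = \sum_{k=1}^n \binom{n-1}{k-1}^2 = \binom{2n-2}{n-1}
\]
real functions. If $\varphi$ involves neither $dz_1$ nor $d\bar z_1$, then
\[
   (\pp\varphi)' = \frac{\p^2\varphi}{\p z_1 \p \bar z_1}.
\]
The operator $\p^2/\p z_1\p\bar z_1$ maps the real polynomials onto themselves, and $\varphi$ can be cut off away from $x$. So, as the $\eta_k$ range over the classes $c_k(E)$, the $m$-jets of $(\eta_1',\ldots,\eta_n')$ at $x$ fill a vector space of dimension $d\binom{m+2n}{2n}$.

On the other hand, the $m$-jets of the Chern forms of $h$ are smooth functions of the $(m+2)$-jet of $h$, which lies in a manifold of dimension $r^2\binom{m+2+2n}{2n}$. Since $r^2 < d$, the second dimension is smaller than the first for large $m$. The jets that come from metrics then form a set of measure zero. Finally, $n^2 < d$ for $n \ge 4$.
\end{proof}

\subsection{Top degree case}

Let $\mathcal{H}_s$ be the real vector bundle over $X$ whose elements are the $s \times s$ matrices of $(1,1)$--forms
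\[
   G = \ii \sum_{j,k=1}^n G_{j\bar k}\, dz_j \wedge d\bar z_k, \qquad (G_{j\bar k})^* = G_{k\bar j},
\]
each $G_{j\bar k}$ being a complex $s\times s$ matrix. Such a $G$ is the same thing as a hermitian form on $T^{0,1}X \otimes \mathbb{C}^s$, namely
\begin{equation} \label{eq:form}
   \sum_k \frac{\p}{\p \bar z_k}\otimes v_k \longmapsto \sum_{j,k} v_j^*\, G_{j\bar k}\, v_k.
\end{equation}
We say that $G$ is \emph{positive} or \emph{semipositive} if this form is. The traces $\tr G^p$ are real $(p,p)$--forms, and they are additive under direct sums of matrices.

For a subset $K$ of $\{2,\ldots,n\}$, let $\mathcal{V}_K$ be the direct sum, over $k \in K$, of the bundles of real $(k-1,k-1)$--forms. We write its elements as $\psi = (\psi_k)_{k\in K}$.

\begin{defi} \label{de:root}
A \emph{root of size $s$} for $K$ is a smooth fiber-preserving map $\psi \mapsto G(\psi)$, from a neighborhood of the zero section of $\mathcal{V}_K$ to the positive elements of $\mathcal{H}_s$, such that
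\[
   \tr G(\psi)^{k-1} = \Omega_k + \psi_k \qquad \textup{for all $k \in K$}.
\]
Here the $\Omega_k$ are fixed smooth forms with $\p\pb\Omega_k = 0$.
\end{defi}

All our existence results rest on the next lemma, whose proof is deferred to Section~\ref{se:open}.

\begin{lemm} \label{le:open}
Suppose that $X$ has a root of size $s$ for $K$, and that $E$ has rank $r \ge (n+1)s + n$. Let $\eta_1 \in c_1(E)$. For each $k \in K$, let $P_k$ be nondegenerate of degree $k$, and let $\eta_k \in P_k(E)$. Then there is a smooth hermitian metric $h$ on $E$ such that
\[
   c_1(E,h) = \eta_1, \qquad P_k(\Theta_h) = \eta_k \quad \textup{for all $k \in K$}.
\]
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{th:top}]
By Gauduchon's theorem \cite{Gau}, $X$ has a hermitian metric $\omega$ with $\p\pb\omega^{n-1} = 0$. The operator $u \mapsto \pp(u\,\omega^{n-1})$ is elliptic. By the maximum principle, the kernel of its adjoint consists of the constants. Hence every real $(n,n)$--form with integral zero lies in its image, and \eqref{eq:compat} says that $\eta \in P(E)$.

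The map $\chi \mapsto \chi^{n-1}$ is a diffeomorphism from the positive $(1,1)$--forms at a point onto the positive $(n-1,n-1)$--forms \cite{Mic, FWW}. Indeed, up to a constant, it sends a positive hermitian matrix to its matrix of cofactors. For small $\psi$, let $G(\psi)$ be the positive $(1,1)$--form with
\[
   G(\psi)^{n-1} = \omega^{n-1} + \psi.
\]
This is a root of size one for $K = \{n\}$, and Lemma~\ref{le:open} applies.
\end{proof}

As an application, in rank at least five one can drop the semistability assumption from the result of \cite{Pin2} mentioned in Section~\ref{se:Setting}.

\begin{coro}
An ample vector bundle of rank at least five on a projective surface has a hermitian metric for which the forms $c_1$, $c_2$ and $c_1^2 - c_2$ are positive.
\end{coro}
\begin{proof}
Since $\det E$ is ample, $c_1(E)$ contains a K\"ahler form $\eta_1$. By \cite{FL}, the Chern numbers satisfy $0 < c_2 < c_1^2$. Apply Theorem~\ref{th:top} with $P = c_2$ and $\eta = \lambda\eta_1^2$, where $\lambda \in (0,1)$ is the ratio $c_2/c_1^2$.
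\end{proof}

\subsection{General case}

To treat all degrees together, we need a matrix $G$ whose trace is a given metric and whose higher traces vanish, while all these traces can be varied freely. Put
\[
   s_1 = \sum_{p=1}^{n-1}(2p-1)\binom{n}{p}^2, \qquad s = (2n+1)s_1.
\]

\begin{lemm} \label{le:root}
Let $\omega$ be a hermitian metric on $X$, and let $K = \{2,\ldots,n\}$. There is a smooth fiber-preserving map $\psi \mapsto G(\psi)$, from a neighborhood of the zero section of $\mathcal{V}_K$ to the positive elements of $\mathcal{H}_s$, such that
\[
   \tr G(\psi) = \omega + \psi_2, \qquad \tr G(\psi)^{k-1} = \psi_k \quad \textup{for $3 \le k \le n$}.
\]
\end{lemm}

The proof uses two propositions of linear algebra, in which all forms are constant forms on $\mathbb{C}^n$.

\begin{prop} \label{pr:block}
Let $\theta_1,\ldots,\theta_p$ be $(1,0)$--forms, and put $\omega_a = \ii\,\theta_a\wedge\bar\theta_a$. There is a family $C(y)$ of semipositive matrices of $(1,1)$--forms, of size $2p-1$ and affine in $y \in [-1,1]$, with the following properties:
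\begin{enumerate}
\item $\tr C(0) \ge \omega_1 + \cdots + \omega_p$, and $\tr C(0)^q = 0$ for all $q \ge 2$.
\item The derivative of $\tr C(y)^q$ at $y = 0$ is $(-1)^{p-1}2p\,\omega_1\cdots\omega_p$ if $q = p$, and is zero if $q \ne p$.
\end{enumerate}
\end{prop}
\begin{proof}
Given a real symmetric $p\times p$ matrix $m$, let $A$ have the entries
\[
   A_{ab} = m_{ab}\, \ii\, \theta_a\wedge\bar\theta_b.
\]
Write $\theta_a = \sum_j \theta_{aj}\,dz_j$. The form \eqref{eq:form} of $A$ is $\sum m_{ab}\,\bar x_a x_b$, where $x_b = \sum_k \bar\theta_{bk} v_k^b$ and $v_k^b$ is the $b$th component of $v_k$. So $A$ is semipositive if $m$ is.

In $\tr A^q$, a product $A_{a_1a_2}\cdots A_{a_qa_1}$ vanishes unless the indices are distinct. Moving its first factor $\theta_{a_1}$ to the end, we find
\begin{equation} \label{eq:cycles}
   \tr A^q = (-1)^{q-1}\sum_{a_1,\ldots,a_q\ \textup{distinct}} m_{a_1a_2}m_{a_2a_3}\cdots m_{a_qa_1}\,\omega_{a_1}\cdots\omega_{a_q}.
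\end{equation}
Let $e_{ab}$ denote the matrix units, and let $A(y)$ correspond to
\[
   m(y) = 2I + \sum_{a=1}^{p-1}(e_{a,a+1} + e_{a+1,a}) + y\,(e_{1p} + e_{p1}).
\]
For $|y|\le 1$, this matrix is diagonally dominant, and hence semipositive.

At $y = 0$ the off-diagonal entries describe a path, which has no cycle of length three or more. By \eqref{eq:cycles},
\[
   \tr A(0) = 2\sum_{a=1}^p\omega_a, \qquad \tr A(0)^2 = -2\sum_{a=1}^{p-1}\omega_a\omega_{a+1},
\]
and $\tr A(0)^q = 0$ for $q \ge 3$.

If $p \ge 3$, the terms of \eqref{eq:cycles} that are linear in $y$ come from the cycle through all $p$ indices. It occurs $2p$ times, once for each starting point and direction. If $p = 2$, the only trace that depends on $y$ is $\tr A(y)^2 = -2(1+y)^2\omega_1\omega_2$. If $p = 1$, it is $\tr A(y) = (2+2y)\omega_1$. So $A(y)$ has property (2) in every case.

Now let $C(y)$ be the direct sum of $A(y)$ and the $1\times1$ matrices
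\[
   \chi_a = \omega_a + \omega_{a+1}, \qquad 1 \le a \le p-1.
\]
These are semipositive, with $\chi_a^2 = 2\omega_a\omega_{a+1}$ and $\chi_a^3 = 0$. They cancel $\tr A(0)^2$ and leave the higher traces unchanged.
\end{proof}

\begin{prop} \label{pr:model}
Let $\omega_0$ be the standard metric on $\mathbb{C}^n$. Let $y = (y_1,\ldots,y_{n-1})$, where $y_p$ is a real $(p,p)$--form. There is a family $B(y)$ of matrices of $(1,1)$--forms, of size $s_1$, affine in $y$ and semipositive for small $y$, such that
\[
   \tr B(y)^p = \delta_{1p}\,\omega_0 + y_p + O(|y|^2), \qquad 1 \le p \le n-1.
\]
\end{prop}
\begin{proof}
The real $(p,p)$--forms have a basis consisting of $\binom{n}{p}^2$ products $\omega_1\cdots\omega_p$ as in Proposition~\ref{pr:block}; see \cite[Chapter~III, Lemma~1.4]{Dem}. For each $p$ and each basis element, take the block $C$ of that proposition. As its parameter, take the corresponding coordinate of $y_p$ divided by $(-1)^{p-1}2p$. Let $B(y)$ be the direct sum of all these blocks.

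The stated expansion then holds with $\omega_* = \tr B(0)$ in place of $\omega_0$. The form $\omega_*$ dominates the sum of a basis of the real $(1,1)$--forms made of semipositive elements. Such a basis has no common null vector, so $\omega_*$ is positive. A linear change of coordinates takes $\omega_*$ to $\omega_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:root}]
Triangulate $X$. For $0 \le \nu \le 2n$, let $U_\nu$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $\nu$-simplices. These sets cover $X$, and each is a disjoint union of contractible open sets. So each $U_\nu$ carries a smooth coframe that is unitary for $\omega$. By means of this coframe, Proposition~\ref{pr:model} gives a map $B_\nu$ from $\mathcal{V}_K$ to $\mathcal{H}_{s_1}$ over $U_\nu$. As in that proposition, $y_p$ denotes the $(p,p)$--component of $y \in \mathcal{V}_K$.

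Let $\{\phi_\nu\}$ be a smooth partition of unity subordinate to the cover, and define
\[
   G_\varepsilon(y) = \bigoplus_{\nu=0}^{2n}\phi_\nu B_\nu(y) + \varepsilon\,\omega I \in \mathcal{H}_s.
\]
This matrix is positive for all $\varepsilon > 0$ and all $y$ in a fixed neighborhood of the zero section. At $\varepsilon = 0$ we have
\[
   \tr G_0(y)^p = \delta_{1p}\,\omega + \Big(\sum_\nu \phi_\nu^p\Big) y_p + O(|y|^2).
\]
The cutoffs do no harm here, because the higher traces of each $B_\nu(0)$ vanish.

The functions $\sum_\nu\phi_\nu^p$ are positive, and $X$ is compact. By the implicit function theorem in the fibers, there is a smooth fiber-preserving map $y = y(\varepsilon,\psi)$, defined for small $|\varepsilon|$ and $|\psi|$, such that $y(0,0) = 0$ and
\[
   \tr G_\varepsilon\big(y(\varepsilon,\psi)\big)^p = \delta_{1p}\,\omega + \psi_{p+1}, \qquad 1 \le p \le n-1.
\]
Fix a small $\varepsilon > 0$, and put $G(\psi) = G_\varepsilon(y(\varepsilon,\psi))$.
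\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all} \eqref{it:any} and \eqref{it:skt}]
Since
\[
   s_1 < \sum_{p=0}^n 2p\binom{n}{p}^2 = n\binom{2n}{n},
\]
we have $(n+1)s + n \le r_0(n)$.

If $\omega$ is pluriclosed, Lemma~\ref{le:root} gives a root of size $s$ for $\{2,\ldots,n\}$, with $\Omega_2 = \omega$ and $\Omega_k = 0$ for $k \ge 3$. If $\omega$ is arbitrary, we set $\psi_2 = 0$ and obtain a root of size $s$ for $\{3,\ldots,n\}$. In both cases we apply Lemma~\ref{le:open} with $P_k = c_k$.
\end{proof}

\section{Openness} \label{se:open}

It remains to prove Lemma~\ref{le:open}. Throughout this section, $E$ has rank $r \ge (n+1)s+n$. We begin with the choice of the subbundle $S$.

\begin{prop} \label{pr:generic}
There are smooth sections $\sigma_1,\ldots,\sigma_s$ of $E$ such that the vectors
\[
   \sigma_a, \quad \frac{\p\sigma_a}{\p\bar z_j}, \qquad 1\le a\le s, \quad 1\le j\le n,
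\]
are linearly independent at every point of $X$.
\end{prop}
\begin{proof}
The condition does not depend on the holomorphic coordinates or on the holomorphic frame of $E$. Locally, these vectors are the columns of a complex $r\times(n+1)s$ matrix, and the map from the $1$-jet of $(\sigma_1,\ldots,\sigma_s)$ to this matrix is a submersion. The matrices with dependent columns form a finite union of submanifolds of real codimension at least
\[
   2\big(r-(n+1)s+1\big) > 2n = \dim_{\mathbb{R}}X.
\]
By Thom's transversality theorem, a generic choice of sections avoids them.
\end{proof}

Let $S$ be the subbundle spanned by the $\sigma_a$. We use this frame to write endomorphisms of $S$ as matrices. Choose a smooth complement $Q$, and decompose the Dolbeault operator of $E = S\oplus Q$ as
\[
   \pb_E = \begin{pmatrix} \pb_S & \gamma \\ \beta & \pb_Q \end{pmatrix}.
\]
Here $\beta = \sum_k\beta_k\,d\bar z_k$ and $\gamma$ are $(0,1)$--forms with values in $\textup{Hom}(S,Q)$ and $\textup{Hom}(Q,S)$, respectively. By Proposition~\ref{pr:generic}, the bundle map
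\begin{equation} \label{eq:inj}
   T^{0,1}X\otimes S \longrightarrow Q, \qquad \sum_k\frac{\p}{\p\bar z_k}\otimes v_k \longmapsto \sum_k\beta_kv_k,
\end{equation}
is injective. Metrics $h_S$ and $h_Q$ on $S$ and $Q$ determine the adjoint forms $\beta^* = \sum_j\beta_j^*\,dz_j$ and $\gamma^*$.

\begin{prop} \label{pr:metrics}
Fix a hermitian metric $\mu$ on $\det E$. There is a smooth fiber-preserving map that assigns to each positive $G\in\mathcal{H}_s$ a pair of metrics $(h_S,h_Q)$ such that
\[
   \ii\,\beta^*\wedge\beta = G \qquad\textup{and}\qquad \det(h_S\oplus h_Q) = \mu.
\]
\end{prop}
\begin{proof}
Let $Q'$ be the image of \eqref{eq:inj}, and fix a complement $Q''$ of $Q'$ in $Q$, with a metric. Let $h_S$ make the $\sigma_a$ orthonormal. Transport the form \eqref{eq:form} of $G$ to $Q'$ by the isomorphism \eqref{eq:inj}, and declare $Q'$ and $Q''$ orthogonal. For the resulting metric $h_Q$,
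\[
   \sum_{j,k}v_j^*\,\beta_j^*\beta_k\,v_k = \Big|\sum_k\beta_kv_k\Big|^2 = \sum_{j,k}v_j^*\,G_{j\bar k}\,v_k,
\]
which is the first identity. Multiplying $h_S$ and $h_Q$ by a common positive factor does not change $\beta^*$. There is exactly one such factor that gives the second identity, and it is a smooth function of $G$.
\end{proof}

Next we prove the expansion \eqref{eq:lead}, in a precise form.

\begin{prop} \label{pr:expand}
Let $h_t = t^{-1}h_S\oplus h_Q$ and $G = \ii\,\beta^*\wedge\beta$. Let $P$ be nondegenerate of degree $k\ge2$. Then
\[
   P(\Theta_{h_t}) = \kappa\, t^{k-1}\pp\big(\tr G^{k-1}\big) + \sum_{j=-k}^{k-2}t^j R_j,
\]
where $\kappa\ne0$ is a constant depending only on $P$, and each $R_j$ is a smooth function of the $2$-jet of $(h_S,h_Q)$.
\end{prop}
\begin{proof}
Let $\nabla_S$ and $\nabla_Q$ be the metric connections whose $(0,1)$--parts are $\pb_S$ and $\pb_Q$. They do not change when the metrics are multiplied by constants. With respect to $h_t$, the adjoints of $\beta$ and $\gamma$ are $t\beta^*$ and $t^{-1}\gamma^*$. So the Chern connection of $h_t$ is
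\[
   \begin{pmatrix}\nabla_S & a\\ b & \nabla_Q\end{pmatrix}, \qquad a = \gamma-t\beta^*, \quad b = \beta-t^{-1}\gamma^*.
\]
Its curvature is
\[
   \begin{pmatrix}\nabla_S^2+a\wedge b & \nabla a\\ \nabla b & \nabla_Q^2+b\wedge a\end{pmatrix},
\]
where $\nabla$ is induced by $\nabla_S$ and $\nabla_Q$. It follows that
\[
   \Theta_{h_t} = t\begin{pmatrix}-G & *\\ 0 & *\end{pmatrix} + \Theta' + t^{-1}\Theta'',
\]
and all three coefficients are smooth functions of the $2$-jet of $(h_S,h_Q)$.

Let $\Pi$ be the projection onto $S$ along $Q$. Since the coefficient of $t$ is block triangular, for $l\ge1$ we have
\[
   \tr\big(\Pi\,\Theta_{h_t}^{l-1}\big) = (-t)^{l-1}\tr G^{l-1} + \textup{lower powers of $t$}.
\]
Moreover $h_t^{-1}\,dh_t/dt = -t^{-1}\Pi$, so \eqref{eq:BC} gives
\[
   t\,\frac{d}{dt}\tr\Theta_{h_t}^l = l\,\pp\tr\big(\Pi\,\Theta_{h_t}^{l-1}\big).
\]
Both sides are Laurent polynomials in $t$. Comparing coefficients, we see that $\tr\Theta_{h_t}^l$ has degree at most $l-1$ in $t$. For $l\ge2$, its coefficient of $t^{l-1}$ is
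\[
   (-1)^{l-1}\frac{l}{l-1}\,\pp\big(\tr G^{l-1}\big).
\]
Consequently, a product of two or more traces, of total degree $k$ in $\Theta$, has degree at most $k-2$ in $t$. Only the term $\tr\Theta^k$ of $P$ contributes to the coefficient of $t^{k-1}$, and the result follows.
\end{proof}

The remainder terms $R_j$ involve two derivatives of the metrics. To absorb them, we need a right inverse of $\mathcal{D} = \pp$ that gains two derivatives. Fix a hermitian metric on $X$, which defines the formal adjoints below. We recall the following result from \cite{KS}; see also \cite{Sch}.

\begin{KSthm}
The operator
\[
   \Delta = \mathcal{D}\mathcal{D}^* + \mathcal{D}^*\mathcal{D} + \pb^*\p\p^*\pb + \p^*\pb\pb^*\p + \pb^*\pb + \p^*\p
\]
on $(k,k)$--forms is formally self-adjoint and elliptic of order four. Its kernel consists of the forms $u$ with $\p u = \pb u = \mathcal{D}^*u = 0$.
\end{KSthm}

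The operator $\Delta$ commutes with conjugation, so it acts on real forms. Let $\mathcal{G}$ be its Green operator, and fix $0<\alpha<1$. By elliptic theory, $\mathcal{G}$ is bounded from $C^{\alpha}$ to $C^{4,\alpha}$, and from $L^2$ to $W^{4,2}$.

\begin{prop} \label{pr:inverse}
Let $f$ be an $L^2$ limit of smooth forms in the image of $\mathcal{D}$. Then
\[
   \Delta\mathcal{G}f = f \qquad\textup{and}\qquad \mathcal{D}\mathcal{D}^*\mathcal{G}f = f.
\]
\end{prop}
\begin{proof}
By continuity we may assume that $f = \mathcal{D}\varphi$ with $\varphi$ smooth. Then $f$ is orthogonal to the kernel of $\Delta$, which gives the first identity. Every term of $\Delta$ other than the first takes values in $\textup{im}\,\p^*+\textup{im}\,\pb^*$, and this space is orthogonal to $\textup{im}\,\mathcal{D}$. Hence $f-\mathcal{D}\mathcal{D}^*\mathcal{G}f$ both lies in $\textup{im}\,\mathcal{D}$ and is orthogonal to it, so it vanishes.
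\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:open}]
Choose a metric $\mu$ on $\det E$ whose first Chern form is $\eta_1$. For a small section $\psi$ of $\mathcal{V}_K$, let $(h_S,h_Q)$ be the metrics that Proposition~\ref{pr:metrics} assigns to $G(\psi)$. At each point they are smooth functions of the value of $\psi$. For $\tau>0$, put
\[
   h(\tau,\psi) = \tau h_S\oplus h_Q.
\]
The determinant of this metric is $\tau^s\mu$, so its first Chern form is $\eta_1$.

We apply Proposition~\ref{pr:expand} with $t = 1/\tau$, and use $\tr G(\psi)^{k-1} = \Omega_k+\psi_k$ and $\mathcal{D}\Omega_k = 0$. For each $k\in K$ this gives
\begin{equation} \label{eq:scaled}
   \frac{\tau^{k-1}}{\kappa_k}\Big(P_k\big(\Theta_{h(\tau,\psi)}\big)-\eta_k\Big) = \mathcal{D}\psi_k+\tau N_k(\tau,\psi),
\end{equation}
where $\kappa_k\ne0$. The term $N_k$ is a polynomial in $\tau$ whose coefficients are smooth functions of the $2$-jet of $\psi$. It includes $-\tau^{k-2}\eta_k/\kappa_k$, and here we use $k\ge2$. Write $N = (N_k)_{k\in K}$. We have to find $\tau>0$ and a small smooth $\psi$ with
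\begin{equation} \label{eq:goal}
   \mathcal{D}\psi+\tau N(\tau,\psi) = 0.
\end{equation}

Choose $\delta>0$ such that the root is defined wherever $|\psi|\le2\delta$. Let $\mathcal{B}$ be the closed ball of radius $\delta$ about zero in $C^{2,\alpha}(\mathcal{V}_K)$. The map $\psi\mapsto N(\tau,\psi)$ from $\mathcal{B}$ to $C^{\alpha}$ is bounded and Lipschitz, uniformly in $\tau\in[0,1]$. Since $\mathcal{D}^*\mathcal{G}$ is bounded from $C^{\alpha}$ to $C^{2,\alpha}$, the map
\[
   \psi\longmapsto-\tau\,\mathcal{D}^*\mathcal{G}N(\tau,\psi)
\]
is a contraction of $\mathcal{B}$ into itself for all small $\tau>0$. Let $\psi$ be its fixed point, and put
\[
   \zeta = -\tau\,\mathcal{G}N(\tau,\psi)\in C^{4,\alpha}, \qquad\textup{so that}\quad \psi = \mathcal{D}^*\zeta.
\]

If $\psi'$ is a small smooth section, the left side of \eqref{eq:scaled} at $\psi'$ lies in the image of $\mathcal{D}$, because $\eta_k\in P_k(E)$. Hence so does $N(\tau,\psi')$. Approximating $\psi$ in $C^2$ by smooth sections, we see that Proposition~\ref{pr:inverse} applies to $f = N(\tau,\psi)$. Its second identity shows that $\psi$ solves \eqref{eq:goal}.

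Finally, the first identity of Proposition~\ref{pr:inverse} shows that
\[
   \Delta\zeta+\tau N(\tau,\mathcal{D}^*\zeta) = 0.
\]
This is a nonlinear system of order four for $\zeta$, with smooth structure functions. Since $\psi\in\mathcal{B}$, the principal symbol of its linearization at $\zeta$ differs from that of $\Delta$ by $O(\tau)$ on unit covectors, with a constant independent of $\tau$. So the system is elliptic at $\zeta$ when $\tau$ is small. A $C^{4,\alpha}$ solution of such a system is smooth, by difference quotients and the Schauder estimates \cite[Chapter~6]{Mor}. Thus $\psi$ is smooth, and by \eqref{eq:scaled} the metric $h = h(\tau,\psi)$ has the required properties.
\end{proof}

\end{document}
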